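# The formation and evaporation of black holes under full semiclassical back reaction

Claude

*Autonomous unpublished manuscript*

**Abstract:** Zeh has argued that the energy loss by Hawking radiation, if treated consistently and causally, may prevent the formation of horizons and singularities. This question is decided here for the standard spherically symmetric model of back reaction, in which Einstein's equations are sourced by a collapsing null shell and the Polyakov stress tensor. No expansion in $\hbar$, adiabatic assumption or numerical input is used. For every initial mass, all the energy is proved to be radiated away in finite time, and yet an event horizon and a spacelike singularity form. Hawking's law is derived both at the apparent horizon and at infinity, with error bounds that are independent of the initial mass.

The end of the evaporation is determined as well. The metric remains continuously differentiable up to the last outgoing ray, but the luminosity diverges there as the power $-5/6$ of the remaining time. The results extend to heavy shells of finite thickness.

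## 1 Introduction

Because black holes radiate,[1] a distant observer assigns them a finite lifetime, whereas the same observer assigns an infinite time to the fall of matter through a classical horizon. Zeh[2] inferred that the energy may be gone before any matter reaches a horizon. He conjectured that event horizons never form when matter is described by a local quantum field theory and its back reaction is included. Related scenarios were proposed by Gerlach[3] and by later authors,[4] and the possibility is still discussed.[5] The main objections are that little energy is emitted during the collapse, and that a dust shell which keeps radiating into an outgoing Vaidya metric must become tachyonic.[6] They concern the first appearance of an *apparent* horizon. Since quantum fields violate the null energy condition, trapped light may later escape, and the existence of an *event* horizon depends on the whole history of the evaporation.

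This history has to be obtained by solving for the geometry and the stress tensor together. The standard model for this purpose couples spherically symmetric gravity to the stress tensor of $N$ two-dimensional conformal fields, divided by $4\pi r^2$.[7] Lowe[8] and Parentani and Piran[9] integrated it numerically and found the familiar picture of an evaporating black hole. Varadarajan[10] combined their results with analytical and physical arguments. Other analytical treatments of back reaction use quasi-stationary or near-horizon approximations,[11,12] or work to first order in $\hbar$.[13] There are also general theorems on mass loss and geodesic incompleteness, whose hypotheses concern the semiclassical solution itself.[14] Exact solutions are known for certain two-dimensional dilaton theories,[15] in which the temperature does not depend on the mass. To our knowledge, the global behavior of the spherical model has not been proved.

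We put $G=c=1$ and choose the unit of length such that $\alpha=N\hbar/12\pi=1$. The following four statements will be established for a null shell of mass $M$ that collapses in the incoming vacuum.

**(A)** *For every $M>0$ there is a unique maximal smooth solution. It has a timelike apparent horizon of radius $\sqrt{1+a^2}$, where $a$ decreases from $2M$ to zero in a finite advanced time $v_*$. At that time the horizon meets a spacelike curvature singularity. The outgoing light cone that ends at this event is an event horizon* (Sects. 2–5).

**(B)** *As long as $a\ge4$,*

$$\frac{e^{-\epsilon(a)}}{8a\sqrt{1+a^2}}\le-\frac{da}{dv}\le\frac{e^{\epsilon(a)}}{8a^2},\qquad \epsilon(a)=\frac{3\ln a+6}{a^2}. \tag{1}$$

*For large $M$, the lifetime and the luminosity $L$ at infinity obey*

$$v_*=\frac{64}{3}M^3+O(M\ln M),\qquad L=\frac{1}{64M_B^2}\left[1+O\!\left(\frac{\ln M_B}{M_B^2}\right)\right], \tag{2}$$

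*where $M_B$ is the Bondi mass. The second formula holds from the first outgoing ray that touches the apparent horizon until $M_B$ has fallen to a fixed number. That number and the implied constants do not depend on $M$* (Sect. 6).

**(C)** *For every $M>0$, future null infinity ends at a finite retarded time $\tau_*$. The Bondi mass decreases from $M$ through zero strictly before this time, and stays bounded. For some $K>0$,*

$$L\sim K(\tau_*-\tau)^{-5/6}\qquad(\tau\to\tau_*). \tag{3}$$

*Beyond the end of the apparent horizon, the metric is $C^1$ up to the last ray, while its curvature diverges there* (Sects. 4 and 5).

**(D)** *For large $M$, the event horizon crosses the shell at a radius between $2M$ and $2M+1/(4M)$. Statements (A)–(C) also hold outside any smooth pulse of null dust with large mass $M$ and duration at most $M/2$, in a region that includes the event horizon. The initial value of $a$ is then $2M+O(1/M)$* (Sect. 7).

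In this model Zeh's premise of complete evaporation in finite time is thus true, while his conclusion is false. The limitations of the model are discussed at the end.

## 2 Semiclassical Spacetimes

We write the metric as

$$ds^2=-e^{2\rho}du\,dv+r^2(d\theta^2+\sin^2\theta\,d\phi^2). \tag{4}$$

The shell moves along $v=0$. Inside it, $\rho=0$ and $r=(v-u)/2$. The coordinate $v$ is the Minkowskian advanced time at past null infinity, $u\to-\infty$. In the incoming vacuum, the non-vanishing components of the stress tensor are[7,9]

$$4\pi r^2T_{uu}=\rho_{uu}-\rho_u^2,\quad 4\pi r^2T_{vv}=\rho_{vv}-\rho_v^2+M\delta(v),\quad 4\pi r^2T_{uv}=-\rho_{uv}. \tag{5}$$

Subscripts $u,v$ on functions denote derivatives. Einstein's equations read

$$r_{uv}+r\rho_{uv}=0,\quad rr_{uv}+r_ur_v+\tfrac14e^{2\rho}=-\rho_{uv},\quad r_{uu}-2\rho_ur_u=-4\pi rT_{uu}, \tag{6}$$

together with the $v$-analog of the last one. They degenerate at $r=1$.[8,9] For $r>1$ we define

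$$x=\sqrt{r^2-1},\qquad h=\frac xr,\qquad \Omega=\int_1^r x\,dr,\qquad \chi=\rho+\frac{r^2}{2}, \tag{7}$$

so that $\Omega\sim x^3/3$ for small $x$. Field redefinitions of this kind are familiar from dilaton gravity.[15,16] Substitution turns (6) into two wave equations,

$$\Omega_{uv}=-S,\qquad \chi_{uv}=-\tfrac14e^{2\rho},\qquad S:=\frac{e^{2\rho}}{4h}, \tag{8}$$

and two constraints,

$$\chi_{uu}-\chi_u^2+\Omega_u^2=0,\qquad \chi_{vv}-\chi_v^2+\Omega_v^2=-M\delta(v). \tag{9}$$

By (8), the left side of the first constraint is independent of $v$, and that of the second is independent of $u$. From now on we work in $v\ge0$, $u<-2$, and values at $v=0$ are limits from outside. Up to Sect. 5, positive constants $C,c$ may depend on $M$ and on the region considered.

The solution must first be constructed near past null infinity. Let $R=(v-u)/2$ and $\omega=\Omega(r)-\Omega(R)$. The boundary conditions are $\omega=\rho=0$ on the shell, and $\rho=O(u^{-2})$, $\omega_u=O(1)$, $\omega_v\to-M$ for $u\to-\infty$, uniformly for bounded $v$. With them, (8) becomes

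$$\omega=-Mv+\int_0^v\!\!\int_{-\infty}^u\left[\frac1{4h(R)}-\frac{e^{2\rho}}{4h(r)}\right]du'dv',\qquad \rho=\int_0^v\!\!\int_{-\infty}^u\frac{r_ur_v+e^{2\rho}/4}{x^2}\,du'dv'. \tag{10}$$

On a strip $0\le v\le V$, $u\le-U$, use the norm $\sup(|\omega|+|\omega_u|+|\omega_v|+|u|^{3/2}|\rho|)$. In the unit ball around $(-Mv,0)$, the difference $r-R$ and its first derivatives are $O(|u|^{-1})$. The two integrands and their Lipschitz constants are therefore $O(|u|^{-3/2})$ and $O(|u|^{-3})$, respectively. For any $V$ and sufficiently large $U$, Eq. (10) thus defines a contraction of this ball, with factor $O(U^{-1/2})$.

Successive differentiation of (10) shows that the fixed point is smooth, that $\omega_u,\rho,\rho_v,\rho_{vv}=O(u^{-2})$, and that $\omega_v+M$ and $\omega_{vv}$ are $O(|u|^{-1})$. In particular, $rr_{vv}\to0$ and $r\rho_v\to0$. The second constraint therefore holds at $u=-\infty$, and hence for all $v>0$. The first holds on the shell, and hence everywhere. The jump of $\chi_v$ across the shell is constant by (8) and has the limit $-M$, which supplies the delta function in (9).

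Solutions of the characteristic problem for (8) are unique. There is therefore a maximal relatively open domain $D$, containing the past of each of its points, on which the solution is smooth with $r>1$. As in the classical theory,[17] one needs a criterion for continuation:

**(E)** *If $u_1<-2$, $v_1<\infty$, the region $u<u_1$, $v<v_1$ lies in $D$, and $\Omega$ is bounded away from zero there, then $(u_1,v_1)\in D$.*

To see this, integrate (8) from the shell and from an outgoing ray in the strip. Both right sides are negative, so $\Omega$ and $\chi$ are bounded above. Then $e^{2\rho}\le e^{2\chi}$ is bounded, and so $\chi$ is bounded below. Thus $(\Omega,\chi)$ stays in a compact subset of $(0,\infty)\times\mathbb R$. Cut off the nonlinearities outside a neighborhood of this set. Picard iteration solves the resulting globally Lipschitz system on any rectangle, and by continuity its solution satisfies (8) slightly beyond $(u_1,v_1)$. The same argument shows that $D$ contains the whole shell $u<-2$.

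Eq. (8) also gives $\Omega_u(u,v)\le\Omega_u(u,0)<0$, so that $r$ always decreases along ingoing rays. We introduce

$$\begin{gathered}\lambda=r_v,\qquad \nu=-r_u>0,\qquad f=4e^{-2\rho}\lambda\nu=1-\frac bx,\\ Q=4\pi rxT_{uu},\qquad P=4\pi rxT_{vv},\qquad g=\frac{3}{2rx}.\end{gathered} \tag{11}$$

The function $b$ defined here is $2h$ times the Misner–Sharp mass. On the shell, $b=2M$ and $Q=0$. At past null infinity, $b\to2M$, $P\to0$ and $\lambda,\nu\to1/2$. Eqs. (6) become

$$r_{uv}=-r\rho_{uv}=-\frac{re^{2\rho}b}{4x^3},\qquad (e^{-2\rho}\nu)_u=\frac{e^{-2\rho}Q}{x},\qquad (e^{-2\rho}\lambda)_v=-\frac{e^{-2\rho}P}{x}. \tag{12}$$

Differentiation of $f$ then yields

$$b_u=-4e^{-2\rho}\lambda Q,\qquad b_v=4e^{-2\rho}\nu P. \tag{13}$$

From (5) and (12) one has $(Q/h)_v=e^{2\rho}\,\partial_u\big(b/(4x^3)\big)$. Since $(1/h)_v=-\lambda/x^3$, the terms proportional to $Q$ cancel by (13). The same happens for $P$, and what remains is

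$$Q_v=g\,(\nu^2)_v,\qquad P_u=g\,(\lambda^2)_u. \tag{14}$$

We integrate the second equation inwards at fixed $v$, and then integrate by parts:

$$P=-\int_r^\infty g\,\partial_r(\lambda^2)\,dr=g\lambda^2-W,\qquad W:=\int_r^\infty\lambda^2\,|dg|>0. \tag{15}$$

As $d\ln h^{3/2}/dr=g/x$, the last equation in (12) assumes the form

$$\Theta_v=h^{3/2}e^{-2\rho}\,\frac Wx>0,\qquad \Theta:=h^{3/2}e^{-2\rho}\lambda. \tag{16}$$

This exact inequality replaces the classical focusing theorem, and it has the opposite sign. Outgoing light that has once stopped converging is never trapped again, regardless of the sign of the mass.

It is also useful to write the equations in terms of $A=e^{2\rho}/(2\nu)$ and $q=Q/\nu^2$. Here $A$ is the metric coefficient in Bardeen's form[11] $-A^2f\,dv^2+2A\,dv\,dr$, and it tends to 1 at past null infinity. At fixed $v$,

$$2\lambda=Af,\quad \partial_rb=qf,\quad \partial_r\ln A=\frac qx,\quad \partial_x\lambda=\frac{Ab}{2x^2},\quad \partial_x(x\lambda)=\frac A2, \tag{17}$$

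while along outgoing rays

$$b_v=\frac{2P}{A},\qquad q_v=2\kappa(g-q),\qquad \kappa:=\frac{\nu_v}{\nu}=\frac{rAb}{2x^3}. \tag{18}$$

## 3 Trapped Spheres and the Singularity

A sphere is *trapped* if $\lambda<0$, and will be called *exterior* if $\lambda\ge0$. On the shell the trapped spheres are those with $x<2M$. Let $v_*\in(0,\infty]$ be the supremum of $v$ over all trapped spheres in $D$. By (16), every ingoing cone with $v<v_*$ contains trapped spheres. Since $\Omega_v=x\lambda$ strictly decreases with $u$, each such cone has exactly one sphere $u=u_h(v)$ with $\lambda=0$. These spheres form the apparent horizon, which is smooth because $\Omega_{uv}\ne0$. On it $x=b=:a(v)$, $b_u=0$ and $\Omega_{vv}=-P=W$. Therefore,

$$\frac{du_h}{dv}=\frac WS>0,\qquad \frac{da}{dv}=-\frac{2W}{A}<0. \tag{19}$$

*The apparent horizon is timelike and shrinks.*

Further estimates require the sign of $b$. Let $D_+$ be the set of points in whose entire causal past (within $v\ge0$) one has $b>0$. In $D_+$ we have $\kappa>0$. As $0\le q\le g$ on the shell, (18) implies that $q$ lies between zero and the maximum of $g$ on the preceding part of the outgoing ray. Hence $A\le1$ by (17). At exterior points of $D_+$, both $b$ and $\lambda$ increase outwards at fixed $v$, and (15) and (17) give

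$$b\le2M,\qquad \frac12\Big(1-\frac{2M}{x}\Big)\le\lambda\le\frac12,\qquad 0<-P\le g\Big(\frac14-\lambda^2\Big). \tag{20}$$

In particular, $b$ decreases there along outgoing rays. Since $b$ increases outwards, the exterior part of an outgoing ray can leave $D_+$ only if $b$ tends to zero on that ray itself.

All points of $D$ with $v<v_*$ belong to $D_+$. Otherwise $b$ would vanish somewhere in the past of a trapped sphere. Because $b\to2M$ uniformly for $u\to-\infty$, there would be a first value of $v$ at which this happens. On that cone $q\ge0$ still holds. By (17), $b$ then has its minimum on the apparent horizon, where $b=x>0$. This is a contradiction.

Now define

$$H(a)=\frac14\int_{x>a}\Big(1-\frac ax\Big)^2|dg|=\frac{3a}{4}\int_a^\infty\Big(1-\frac ax\Big)\frac{dx}{rx^3}.$$

Since $x\le r\le x\sqrt{1+a^{-2}}$ in the integrand,

$$\frac{1}{16a\sqrt{1+a^2}}\le H(a)\le\frac1{16a^2}. \tag{21}$$

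By (20), $W\ge H(2M)$ on the apparent horizon. Eq. (19) then gives $-da/dv\ge2H(2M)$, so that *the lifetime is finite*:

$$v_*\le32M^2\sqrt{1+4M^2}. \tag{22}$$

Let $u_*$ be the limit of $u_h(v)$ for $v\to v_*$. To see that $u_*<-2$, choose a ray $u_1$ that is trapped on a short interval $0\le v\le v_1$. All later rays obey $\Omega_v\le-c$ on this interval, as long as they exist. Those with $\Omega(u,0)<cv_1$ must end before $v_1$, without meeting the apparent horizon. This includes all rays close enough to $u=-2$.

On a ray with $u_h(0)\le u<u_*$, the function $\Omega$ has a positive minimum at the apparent horizon, and it is larger on earlier rays. By (E), *every ray with $u<u_*$ exists for all $v$.* Furthermore, $a\to0$ for $v\to v_*$. Otherwise (E) would put $(u_*,v_*)$ in $D$, with $\lambda=0$. There would then be trapped spheres at slightly larger $u$, and by continuity also at some $v>v_*$.

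Hence $(u_*,v_*)\notin D$. Every ray with $u\ge u_*$ is therefore trapped throughout its existence, and it ends at some $v_s(u)\le v_*$, where $\Omega\to0$ by (E). The function $v_s$ is strictly decreasing, because $\Omega_u\le\Omega_u(u,0)<0$ prevents $\Omega$ from tending to zero on two rays at the same $v$. It is continuous from the right because $D$ is open.

Suppose that the left limit $v_2$ of $v_s$ at some $u_1>u_*$ exceeded $v_s(u_1)$. Comparison with a fixed ray between $u_*$ and $u_1$ would give $\Omega_v\le-c$ for $v\le v_2$ and $u$ just below $u_1$. Then $\Omega\ge c(v_2-v)$ there, which contradicts $\Omega\to0$ at the end of the ray $u_1$. Thus $v_s$ is continuous, and it tends to zero for $u\to-2$.

The boundary $v=v_s(u)$ is therefore spacelike, in the sense that it is a continuous curve of which no two points are causally related. By (5) and (12), the Ricci scalar is $-2b/(r^2x^3)$. Since $b>x$ on trapped spheres, *it diverges on this boundary.*

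## 4 The Last Ray

The cone $u=u_*$ has been a subject of controversy in related models. Hawking and Stewart[18] inferred from numerical solutions of dilaton gravity that it continues as a "thunderbolt" singularity, while Ashtekar, Pretorius and Ramazanoğlu[19] found a regular metric there. Recent simulations of four-dimensional anomaly-induced gravity by Lowe and Thorlacius[20] again suggest a thunderbolt. In the present model the degree of regularity can be calculated.

Fix $V\ge2v_*$ and consider the rectangle $u_h(v_*/2)\le u<u_*$, $0\le v\le V$. Put $\delta=u_*-u$ and $s=v-v_*$. From $\Omega>0$ and $\Omega_u\le-c$ we obtain

$$\Omega\ge c\,\delta. \tag{23}$$

As in the proof of (E), $\Omega$, $\chi$ and $\rho$ are bounded. Hence $S\le C\Omega^{-1/3}\le C\delta^{-1/3}$, which is integrable in $u$. By (8), the functions $\Omega,\Omega_v,\chi,\chi_u,\chi_v$ extend continuously to $\delta=0$. If $S$ is regarded as a function of $\Omega$ and $\chi$,

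$$\frac{\partial S}{\partial\chi}=2S,\qquad \frac{\partial S}{\partial\Omega}=-\frac{e^{2\rho}}{4}\Big(\frac1{x^4}+\frac{2r^2}{x^2}\Big). \tag{24}$$

Consequently, $|\Omega_{uvv}|=|S_v|\le C(\Omega^{-1/3}+\Omega^{-4/3}|\Omega_v|)$.

The last term can be controlled by the positivity of $\Omega$, as in Glaeser's inequality.[21] Let $n(u)=\max_{0\le v\le V}|\Omega_{vv}|$. In our rectangle, $\Omega_v>0$ requires $v>v_*/2$, and $\Omega_v<0$ requires $v<v_*$. One may therefore change $v$ by any amount $t\le v_*/2$, in the direction in which $\Omega$ initially decreases, without leaving $[0,V]$. Taylor's theorem gives $0<\Omega-t|\Omega_v|+nt^2/2$. Taking for $t$ a small fixed multiple of $\sqrt\Omega$, we find $|\Omega_v|\le C(1+n)\sqrt\Omega$. With (23),

$$|\Omega_{uvv}|\le C(1+n)\,\delta^{-5/6}. \tag{25}$$

This power is integrable. By Gronwall's inequality $n$ is bounded, and then $\Omega_{vv}$ converges uniformly for $\delta\to0$.

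The limit $\Omega_*(v)$ of $\Omega$ is thus a $C^2$ function. Approaching $(u_*,v_*)$ along the apparent horizon, where $\Omega_v=0$ and $\Omega_{vv}=W$, we obtain

$$\Omega_*(v_*)=\Omega_*'(v_*)=0,\qquad w:=\Omega_*''(v_*)\ge H(2M)>0. \tag{26}$$

As $\Omega_*$ is non-increasing before $v_*$ and non-decreasing after it, $\Omega\ge\Omega_*\ge cs^2$ on the whole rectangle. By (E), $v_s(u_*)=v_*$, so *the singularity and the apparent horizon meet.*

It also follows that $S\le C|s|^{-2/3}$. By dominated convergence, $\Omega_u=\Omega_u(u,0)-\int_0^vS\,dv'$ extends continuously to $\delta=0$. Therefore, *$r$ and $\rho$ are $C^1$ up to the last ray for $v>v_*$.* There one has $\nu>0$, and by (16) and (26) also $\lambda>0$.

Let $\beta=-\Omega_u(u_*,v_*)>0$ and $\rho_*=\rho(u_*,v_*)$. For $(\delta,s)\to0$ we have shown that

$$x^3=(1+o(1))\big(3\beta\delta+\tfrac32ws^2\big). \tag{27}$$

Now differentiate the integral for $\Omega_u$:

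$$\Omega_{uu}=\Omega_{uu}(u,0)-\int_0^v\Big(2S\chi_u+\frac{\partial S}{\partial\Omega}\,\Omega_u\Big)dv'.$$

The first term of the integrand has a bounded integral. The second is bounded away from $s=0$, and near the endpoint it equals $(1+o(1))\beta e^{2\rho_*}/(4x^4)$. For fixed $v>v_*$, the substitution $s=t\sqrt\delta$ therefore gives $\Omega_{uu}\sim-k\delta^{-5/6}$, with $k$ as below. In the identity $Q=-\Omega_{uu}+\nu^2/h+2\rho_u\Omega_u$, the last two terms are bounded at such a value of $v$. Hence

$$Q\sim k\,\delta^{-5/6},\qquad k=\frac{\beta e^{2\rho_*}}{4}\int_{-\infty}^\infty\big(3\beta+\tfrac32wt^2\big)^{-4/3}dt>0. \tag{28}$$

The Ricci tensor, contracted twice with the affine tangent $e^{-2\rho}\partial_u$ of an ingoing light ray, equals $2e^{-4\rho}Q/(rx)$. *It diverges along the entire last ray $v>v_*$, though integrably.*

Finally, $b=x-4e^{-2\rho}|\Omega_u|\Omega_v/x$. On the last ray, $x$ is of order $s^{2/3}$ and $\Omega_v\sim ws$, so $b$ is negative for small $s>0$. Rays sufficiently close to $u_*$ must therefore leave $D_+$.

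## 5 Radiation at Infinity

It remains to be shown that the rays $u<u_*$ reach an asymptotically flat region. Consider first an early ray $u_0$, on which initially $x\ge\max(4M,4)$ and $b\ge M$. While it remains in $D_+$, Eq. (20) gives $\lambda\ge1/4$, $A\ge2\lambda\ge1/2$ and $|P|\le gM/x$. Hence $|db/dx|\le24M/x^3$ along the ray. The total loss of $b$ is at most $12M/x(u_0,0)^2\le3M/4$, and the ray never leaves $D_+$. It follows that $1/4\le\lambda\le1/2$ for all $u\le u_0$ and all $v$, and that $b\to2M$ uniformly in $v$ for $u\to-\infty$.

In the region $u_0\le u<u_*$, $v\ge2v_*$, no sign of $b$ will be assumed. Define $B=e^{2\rho}/(4\lambda)$, so that $f=\nu/B$. Along outgoing rays, (8) and (16) read

$$\frac{d(x\nu)}{dx}=B,\qquad \frac{d}{dr}\ln\big(h^{-3/2}B\big)=-\frac{W}{x\lambda^2}. \tag{29}$$

On the cone $v=2v_*$, the functions $x,\nu,B$ lie between positive constants by Sect. 4. Eqs. (29) then bound first $B$ and then $\nu$ from above. Therefore $\partial_u\ln\lambda=-r(B-\nu)/x^2$ is bounded. Integration from $u_0$ shows that $\lambda$ lies between positive constants. Thus $r\to\infty$ on all these rays, and $W\le Cg$. Eqs. (29) now give, uniformly in $u$,

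$$B=B_\infty+O(x^{-2}),\qquad x\nu=B_\infty\,(x-2M_B)+O(x^{-1}),\qquad b\to2M_B. \tag{30}$$

The integration constants $B_\infty(u)>0$ and $M_B(u)$ are uniform limits of continuous functions, and hence continuous up to and including $u_*$.

All rays with $u<u_*$ thus escape to infinity. On the other hand, $u$ cannot decrease along a future-directed causal curve, and $r$ is bounded for $u\ge u_*$. *The cone $u=u_*$, $v<v_*$ is therefore the event horizon*, and (A) is proved.

According to (30), $M_B$ is the Bondi mass, and the proper time of distant observers at rest is given by $d\tau=2B_\infty du$. It has a finite value $\tau_*$ at $u_*$. By (14), $(Q-g\nu^2)_v=-\nu^2g_v$. Hence $Q$ has a limit $Q_\infty(u)=Q(u,2v_*)+O(1)$, with uniform convergence. From $b_u=-Q/B$ we obtain

$$L=-\frac{dM_B}{d\tau}=\frac{Q_\infty}{4B_\infty^2}. \tag{31}$$

Together with (28), this proves (3).

Let $u_c$ be the supremum of those rays which lie entirely in $D_+$. We know that $u_0\le u_c<u_*$. By continuity, $b\ge0$ on the ray $u_c$. On its trapped part $b>x$. On its exterior part $b$ strictly decreases by (15) and (18), and so cannot vanish at finite $v$. This ray therefore lies in $D_+$, too. Since $Q_v>0$ in $D_+$, we have $L>0$ for all $u\le u_c$. If $M_B(u_c)$ were positive, the uniform convergence in (30) would put slightly later rays in $D_+$. Hence $M_B(u_c)=0$, and (C) is proved.

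*The whole initial mass is thus radiated away at a finite time, at which the luminosity is still finite and positive.* The same behavior was seen numerically in the different model of Ref. 20. The subsequent negative values refer to the usual Bondi mass, for which quantum corrections have been proposed.[10,19]

## 6 Hawking's Law

The estimate (22) has the right order of magnitude, but it does not show that the rate is governed by the *present* mass. For this purpose one has to control the redshift factor $A$, which depends on all the radiation emitted earlier. From now on, all constants are independent of $M$.

Consider an exterior point of $D_+$. The smallest radius on the preceding part of its outgoing ray occurs at the first exterior point of that ray. There $b\le x$, and $b$ has decreased since. The bound on $q$ from Sect. 3 therefore implies

$$0\le q\le\frac{3}{2b^2}. \tag{32}$$

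Let $b_1$ be the value of $b$ at the chosen point, and move outwards at fixed $v$. Eqs. (17) and (32) give $\partial_r(b^3)\le9/2$. Since $dr\le dx$,

$$b^3\le b_1^3+\tfrac92x. \tag{33}$$

Suppose that $b_1\ge4$, and split the integral $-\ln A=\int q\,dr/x$ at $x=b_1^3$. By (32), the inner part is at most $3\ln b_1/b_1^2$. In the outer part, (33) gives $x\ge2b^3/11\ge2b$, so that

$$\frac{q\,dr}{x}=\frac{db}{x-b}\le\frac{11\,db}{b^3}.$$

This part is therefore at most $11/(2b_1^2)$. We have shown that

$$e^{-\epsilon(b)}\le A\le1 \tag{34}$$

at every exterior point of $D_+$ with $b\ge4$.

Let the index $h$ denote values on the apparent horizon. Further out on the same ingoing cone, $b\ge a$ and $A_h\le A\le1$. The first and fourth equations in (17) then give

$$\frac{A_h}{2}\Big(1-\frac ax\Big)\le\lambda\le\frac12\Big(1-\frac ax\Big).$$

Hence $A_h^2H(a)\le W_h\le H(a)$, and by (19)

$$2A_hH(a)\le-\frac{da}{dv}\le\frac{2H(a)}{A_h}. \tag{35}$$

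With (21) and (34), this proves (1).

Integration of (1) shows that $a$ falls from $2M$ to 4 in the time $64M^3/3+O(M\ln M)$. For $a\le4$, Eq. (33) gives $b\le(64+9x/2)^{1/3}$ outside the horizon. Then $\lambda\ge\frac12-\int_x^\infty b\,dx/(2x^2)\ge\frac14$ beyond a fixed radius. Thus $W_h$ has a fixed positive lower bound, and the remaining time is $O(1)$. This proves the first formula in (2). In Planck units its leading term is $256\pi M^3/N$.

For the luminosity, follow the outgoing ray that leaves the apparent horizon at $x=b=a$, where $a$ exceeds a sufficiently large fixed number $a_0$. As long as the ray is in $D_+$ and $b>a/2$, we have $A\ge1/2$ by (34) and $|P|\le g/4$ by (20). The loss $\eta=a-b$ then obeys

$$0<\frac{d\eta}{dx}=\frac{4h|P|}{A^2f}\le\frac{6}{x(x-a+\eta)}.$$

If $\eta$ ever reaches $1/a$, it may from then on be replaced by $1/a$ on the right. Therefore,

$$\eta\le\frac1a+\frac{12\ln a}{a-1/a}. \tag{36}$$

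For large $a_0$ this is less than $a/4$. Both assumptions thus persist on the whole ray, and $a-2M_B=O(\ln a/a)$.

On this ray $P<0$, so $B$ decreases to $B_\infty$ by (12). Put $z=\nu/B_\infty$. From $\nu=fB$ and $b\le a$ we get a lower bound on $z$. An upper bound follows by integrating $d\nu/dx=bB/x^2\ge2M_BB_\infty/x^2$ from infinity. The result is

$$1-\frac ax\le z\le1-\frac{2M_B}{x}. \tag{37}$$

Integration of (14) by parts along the ray gives

$$4L=(q_h-g_h)z_h^2+\int_{x>a}z^2\,|dg|.$$

Since $0\le q_h\le g_h$, Eq. (37) implies $4|L-H(a)|\le3g_h(a-2M_B)/a$. With (21) and (36), this is the second formula in (2). It applies to all rays $u_h(0)\le u<u_c$ with $M_B\ge a_0/2$, because $a>2M_B$ on them. By (36), only a mass $O(\ln M/M)$ has been emitted before the first of these rays. This completes the proof of (B).

## 7 The Fate of Infalling Matter

The event horizon might still be suspected to enclose only the last microscopic stage of the collapse. To exclude this, let $M$ be large, and let $y=a-x$ be the depth of a trapped outgoing ray below the apparent horizon. For $v\le M^2$, Eqs. (1) and (34) give $a=2M+O(1)$, $|da/dv|\le1/(30M^2)$ and $A_h=1-o(1)$.

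On trapped rays $g$ increases, so $q\le g$. Eq. (17) then yields $A\ge A_hh^{3/2}$. The mean of the increasing function $h^{3/2}$ over $[x,a]$ is at least its mean over $[0,a]$, which tends to 1. Hence $-x\lambda=\frac12\int_x^aA\,dx\ge(1-o(1))y/2$. Since $x_v=\lambda/h$,

$$y_v\ge\frac{y}{5M}-\frac1{30M^2}. \tag{38}$$

If initially $y\ge1/(4M)$, then $y_v\ge y/(15M)$ from then on. As $y<2M$, such a ray must end on the singularity within the time $15M\ln(8M^2)<M^2$. Therefore,

$$a(0)-\frac1{4M}\le x(u_*,0)<a(0). \tag{39}$$

With $a(0)=2M$ and $r^2=1+x^2$, this is the first part of (D).

One might also object that a thin shell passes too quickly to be affected by its own radiation. So replace $M\delta(v)$ in (5) by $m'(v)\ge0$, where the smooth function $m$ rises from 0 to $M$ during $-d\le v\le0$, with $d\le M/2$. Spacetime is now flat for $v\le-d$. The construction of Sect. 2 applies with $\omega_v\to-m(v)$. Inside the pulse, (8), (17) and (18) are unchanged, while $m'(v)$ has to be added to the expressions for $P$ in (15).

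Let $u_1$ be the ray with $x=3M/2$ at $v=-d$. Assume that $x\ge M$, $1/2\le A\le2$ and $|b|\le3M$ for $u\le u_1$, up to some time within the pulse. These bounds hold strictly at its beginning. They imply $|\lambda|\le4$, so $x$ changes only by a bounded factor along each ray. Eq. (18) gives $|q|\le CM^2/x^4$, whence $A=1+O(M^{-2})$. Eq. (15) gives $|P-m'|\le CM^{-3}\sup|b|$, with the supremum taken up to the time considered. As $m$ is non-decreasing, integration of $b_v=2P/A$ yields

$$b=2m(v)\big[1+O(M^{-2})\big]. \tag{40}$$

It follows that $(x^2)_v=A(x-b)/h\ge-(2+o(1))M$, and so $x^2\ge(5/4-o(1))M^2$. For large $M$, all three assumptions are thereby improved. By (E), the solution exists and obeys them up to $v=0$.

During the pulse, $x_v\le1/2+o(1)$. The ray $u_1$ therefore arrives at $v=0$ with $x\le(7/4+o(1))M$. It is trapped there, while $a(0)=2M+O(1/M)$ by (40). On each ray $u\le u_1$, moreover, $\kappa\ge0$ and $2\int\kappa\,dv\le1+o(1)$. Earlier values of $g$ exceed its final value at most by the factor $(5/4)^2+o(1)$. Eq. (18) thus gives, on $v=0$,

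$$0\le q\le\Big[\frac{25}{16}\big(1-e^{-1}\big)+o(1)\Big]g<g. \tag{41}$$

The arguments of Sects. 3–6 needed from the cone $v=0$ only that it contains trapped spheres, and that $\Omega_u<0$, $b>0$ and $0\le q\le g$ on it. The one exception was the treatment of rays near $u=-2$, which served to prove $u_*<-2$. It is now replaced by (38), whose derivation did not use that fact and which shows that $u_*<u_1$. All conclusions therefore hold in the region $u<u_1$, $v\ge0$, and (D) is proved.

One can now see where the causal argument against horizons fails. Zeh is right that all of the Hawking radiation travels on cones that meet the matter before it crosses the event horizon. But the matter has not lost its energy on these cones: for the thin shell, $b=2M$ exactly. Along a late outgoing cone, the radius first *decreases* from about $2M$ to the small radius of the apparent horizon, and only then grows. This is the throat that was found numerically by Parentani and Piran[9] and studied further in Ref. 12. It shrinks because of the negative ingoing flux $P=-W$, which the outgoing Vaidya metric omits. A small remaining Bondi mass therefore does not imply that the matter has been converted into radiation.

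These results are theorems about the model (5). It neglects backscattering, higher multipoles, the tangential pressure of four-dimensional fields and fluctuations of the metric, and the corresponding statements for the exact four-dimensional stress tensor are not proved here. The singularity, the absolute character of the horizon, and the law (3) also involve radii of order $\sqrt\alpha$, where quantum gravity may change the outcome. By contrast, the derivation of Hawking's law at a given $a$ uses the equations only where $x\ge a$, so it is unaffected by any causal modification at smaller radii. Within this model, the removal of the event horizon would require such new physics, since the back reaction of Hawking radiation alone does not achieve it.

## References

1. S. W. Hawking, Commun. Math. Phys. **43**, 199 (1975).
2. H. D. Zeh, *The nature and origin of time-asymmetric spacetime structures*, arXiv:1012.4708, Sect. 3 and the note added.
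3. U. H. Gerlach, Phys. Rev. D **14**, 1479 (1976).
4. H. Kawai, Y. Matsuo and Y. Yokokura, Int. J. Mod. Phys. A **28**, 1350050 (2013); V. Baccetti, R. B. Mann and D. R. Terno, arXiv:1610.07839.
5. F. Del Porro and F. Di Filippo, arXiv:2609.09283.
6. A. Paranjape and T. Padmanabhan, Phys. Rev. D **80**, 044011 (2009); P. Chen, W. G. Unruh, C.-H. Wu and D.-H. Yeom, Phys. Rev. D **97**, 064045 (2018).
7. P. C. W. Davies, S. A. Fulling and W. G. Unruh, Phys. Rev. D **13**, 2720 (1976); A. M. Polyakov, Phys. Lett. B **103**, 207 (1981).
8. D. A. Lowe, Phys. Rev. D **47**, 2446 (1993).
9. R. Parentani and T. Piran, Phys. Rev. Lett. **73**, 2805 (1994).
10. M. Varadarajan, arXiv:2406.09176.
11. J. M. Bardeen, Phys. Rev. Lett. **46**, 382 (1981); S. Massar, Phys. Rev. D **52**, 5857 (1995).
12. P.-M. Ho, Y. Matsuo and Y. Yokokura, arXiv:1912.12863; Phys. Rev. D **102**, 024090 (2020).
13. A. del Río and F. J. Marañón-González, arXiv:2607.11737.
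14. P. Meda, N. Pinamonti, S. Roncallo and N. Zanghì, arXiv:2103.02057; N. Engelhardt and I. Nagar, arXiv:2605.05326.
15. J. G. Russo, L. Susskind and L. Thorlacius, Phys. Rev. D **46**, 3444 (1992).
16. A. Bilal and C. G. Callan, Nucl. Phys. B **394**, 73 (1993); S. P. de Alwis, Phys. Lett. B **289**, 278 (1992).
17. M. Dafermos, Class. Quantum Grav. **22**, 2221 (2005).
18. S. W. Hawking and J. M. Stewart, Nucl. Phys. B **400**, 393 (1993).
19. A. Ashtekar, F. Pretorius and F. M. Ramazanoğlu, Phys. Rev. D **83**, 044040 (2011).
20. D. A. Lowe and L. Thorlacius, arXiv:2612.39598; see also arXiv:2605.00780.
21. G. Glaeser, Ann. Inst. Fourier **13**, 203 (1963).
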